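\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defnemph}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}{{}^{\pp}b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
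\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lead}{top}

\begin{document}
\title[Torsion and cells for infinite Coxeter groups]{Torsion and cells in the Hecke category of an infinite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-canonical basis of a finite Coxeter group agrees with the Kazhdan--Lusztig basis for almost all primes.
We prove that for an infinite Coxeter group the two bases differ at every prime, and that for almost all primes the $p$-canonical basis has infinitely many two-sided cells.
The proofs locate two-colored Temperley--Lieb algebras in the lowest cell of every cocompact hyperbolic reflection group.
As a consequence, every prime occurs as torsion in the intersection cohomology sheaves on every infinite-dimensional Kac--Moody flag variety.
\end{abstract}

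\maketitle

\section{Introduction} \label{intro}

Let $(W,S)$ be a Coxeter system with $S$ finite.
Let $(a_{st})$ be either the \defnemph{geometric Cartan matrix} $a_{st}=-2\cos(\pi/m_{st})$, or a generalized Cartan matrix with Weyl group $W$.
Fix a number field $\KK \subset \mathbb{R}$ containing its entries, and a prime $\pp$ of $\KK$ of residue characteristic $p$.
The Elias--Williamson Hecke category \cite{ew-calc} over the residue field of $\pp$ has an indecomposable object for each $w \in W$.
The classes $\pb_w$ of these objects form the \defnemph{$\pp$-canonical basis} of the Hecke algebra \cite{jw}.
In characteristic $0$ the same construction gives the Kazhdan--Lusztig basis $\{b_w\}$ \cite{ew-hodge}.
We say that \defnemph{Soergel's conjecture holds at $\pp$} if $\pb_w=b_w$ for all $w \in W$.

For dihedral groups, this is a question about the existence of two-colored Jones--Wenzl projectors \cite{elias}.
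Hazi \cite[Theorem~A]{hazi} proved that the projector on $n$ strands exists over a commutative ring exactly when the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{n}{k}$, for $0 \leq k \leq n$, are all invertible.
Thus a finite dihedral group has finitely many exceptional primes, while for the infinite dihedral group every prime is exceptional.
The first statement is true for any finite Coxeter group, although the exceptional primes can be very large \cite{explosion}.
Our first main result extends the second statement to all infinite Coxeter groups.

\begin{thmletter} \label{failure}
If $W$ is infinite, then Soergel's conjecture fails at every prime $\pp$.
\end{thmletter}

Write $y \leq^{\pp} x$ if $\pb_y$ occurs in $h\,\pb_x\,h'$ for some $h,h'$ in the Hecke algebra.
The equivalence classes of this preorder are the \defnemph{two-sided $\pp$-cells} \cite{jensen}, and they describe the thick tensor ideals of the Hecke category.
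The number of two-sided Kazhdan--Lusztig cells is expected to be finite for every $W$.
Our second main result shows that the analogous statement in positive characteristic is false for every infinite $W$.

\begin{thmletter} \label{cells}
Let $W$ be infinite, with the geometric Cartan matrix.
For all but finitely many primes $\pp$, there are infinitely many two-sided $\pp$-cells in $W$.
\end{thmletter}

For affine Weyl groups and large $p$, both statements follow from the known relationship with tilting modules \cite{jmw,jw,ahr}.
This does not settle Theorem~\ref{cells} even for groups with an affine parabolic subgroup, since distinct cells of a parabolic subgroup can merge in a larger group.
The geometric form of Theorem~\ref{failure} is as follows.

\begin{corletter} \label{kacmoody}
Let $\mathcal{G}$ be a complex Kac--Moody group with infinite Weyl group, and let $p$ be any prime.
Some Schubert variety of $\mathcal{G}$ has $p$-torsion in a stalk or costalk of its integral intersection cohomology sheaf.
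\end{corletter}

\subsection*{The lowest cell}

An infinite Coxeter group has a parabolic subgroup which is either affine or the reflection group of a compact hyperbolic simplex.
The hyperbolic groups are the main difficulty.
Most of them have no flag variety, and all of their proper parabolic subgroups are finite.
Let $J(W)$ denote Lusztig's asymptotic ring for the set of elements of $W$ with maximal $a$-value.
We show that the infinite dihedral group is present in this ring.

\begin{thmletter} \label{embedding}
Let $W$ be a cocompact reflection group in hyperbolic space of dimension at least $2$, and let $D_\infty$ be the infinite dihedral group.
There is an injective ring homomorphism $J(D_\infty) \to J(W)$ which maps basis elements to basis elements and commutes with inversion.
\end{thmletter}

The ring $J(W)$ was described by Xie \cite{xie} for complete Coxeter graphs and by Gao \cite{gao} in rank $3$.
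Our proof is uniform and does not use such a description.
The images of the two simple reflections are distinguished involutions of the form $ueu^{-1}$, a shape which also appears in the conjectures of Belolipetsky--Gunnells \cite{bg}.

To pass from $J(W)$ to characteristic $p$ we study the $p$-adic valuations of categorical dimensions.
These dimensions come from the relative hard Lefschetz theorem, as in the proof by Elias--Williamson that the asymptotic Hecke category is rigid \cite{ew-rhl}.
The use of such valuations to separate tensor ideals is familiar for tilting modules \cite{hw}.

\section{Preliminaries} \label{prelim}

Let $\OO$ be the completion at $\pp$ of the ring of integers of $\KK$, and let $F$ be its field of fractions.
We use the realization $V$ with basis $\{\alpha_s,\varpi_s : s \in S\}$, where $\langle \alpha_s^\vee,\alpha_t\rangle=a_{st}$ and $\langle \alpha_s^\vee,\varpi_t\rangle=\delta_{st}$.
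Set $\varpi=\sum_s \varpi_s$ and $R=\operatorname{Sym}(V)$, with $V$ in degree $2$.
The $\pp$-canonical basis depends only on the Cartan matrix \cite{jw}, so nothing is lost by this choice.

Write $\HH_\OO$ and $\HH_F$ for the diagrammatic Hecke categories over $\OO$ and $F$.
They are well defined by \cite{ew-calc,hazi}, together with \cite{nech} when $W$ has a parabolic subgroup of type $H_3$.
They are Krull--Schmidt categorifications of the Hecke algebra.
Their morphism spaces are free over $R$, commute with extension of scalars, and have graded ranks determined by the classes of the objects.
By idempotent lifting, the indecomposable objects of $\HH_\OO$ have classes $\pb_w$ up to shift.
The Hecke category of a parabolic subgroup is a full subcategory.

We write $\one$ for the unit object, denote tensor products by juxtaposition, and set $\Hom^j(B,B')=\Hom(B,B'(j))$.
Let $B_w$ be the indecomposable object of $\HH_F$ with class $b_w$.
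By \cite{ew-hodge},
\begin{equation} \label{eq:positive}
\Hom^j(B_x,B_y)=0 \text{ for $j<0$,} \qquad \dim_F \Hom^0(B_x,B_y)=\delta_{xy} \text{.}
\end{equation}
If $\pb_w=b_w$ we say that $B_w$ is \defnemph{defined over $\OO$}, and we use the same symbol for its $\OO$-form.
Both categories are pivotal, with $B_w^* \cong B_{w^{-1}}$.
The evaluation and coevaluation morphisms have degree $0$.
We write $\tr^r$ and $\tr^l$ for the traces obtained by closing a diagram on the right and on the left; they take values in $R$.

Next we recall some facts about cells.
We normalize the standard basis by $T_s^2=1+(v-v^{-1})T_s$.
By a theorem of Chen--Hu \cite{ch}, the degrees in $v$ of its structure constants are bounded.
Let $N$ be the largest degree.
(Hu--Xue \cite{hx} have shown that $N$ is the largest length of the longest element of a finite parabolic subgroup.)
Together with positivity, this implies Lusztig's properties P1--P15 \cite[Chapters~13--15]{lus-book}.

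Let $\cc=\{w \in W : a(w)=N\}$.
The ring $J(W)$ has basis $\{t_w : w \in \cc\}$, and we write $t_xt_y=\sum_z \gamma_{xy}^z t_z$.
For $h=\sum_w h_w T_w$, let $\lead(h)$ be the formal sum of the symbols $t_w$, each multiplied by the coefficient of $v^N$ in $h_w$.
We will use the following consequences of P1--P15.
\begin{enumerate}[label={\rm (J\arabic*)}]
\item \label{J:ideal} The $b_w$ with $w \in \cc$ span a two-sided ideal.
A reduced product with a factor in $\cc$ lies in $\cc$.
\item \label{J:top} For $x,y \in \cc$, the coefficient of $b_z$ in $b_xb_y$ has degree at most $N$, and its coefficient of $v^N$ is $\gamma_{xy}^z$.
Moreover $\lead(T_xT_y)=t_xt_y$.
If $x \notin \cc$ or $y \notin \cc$ then $\lead(T_xT_y)=0$.
\item \label{J:duflo} The right cell of $x \in \cc$ contains a unique distinguished involution $d(x)$, which has the same left descent set as $x$.
It is the only distinguished involution in $t_xt_{x^{-1}}$, and its coefficient there is $1$.
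The elements $t_d$ with $d$ distinguished are orthogonal idempotents, and $t_{d(x)}t_x=t_x=t_xt_{d(x^{-1})}$.
\item \label{J:degree} For $z \in \cc$, the spaces $\Hom^j(\one,B_z)$ and $\Hom^j(B_z,\one)$ vanish when $j<N$.
When $j=N$ they are one-dimensional if $z$ is distinguished, and zero otherwise.
\end{enumerate}

Finally, call $W$ \defnemph{minimal infinite} if it is infinite and all its proper parabolic subgroups are finite.
Such a group is either an irreducible affine Weyl group (possibly $D_\infty$) or the reflection group of a compact hyperbolic simplex \cite[\S 6.9]{davis}.

In the affine case, write $W=W_0 \ltimes Q$, where $Q$ is the root lattice of a simply connected simple complex group $G$.
Let $w_0 \in W_0$ be the longest element, so that $N=\ell(w_0)$.
For a dominant weight $\lambda$, let $V_\lambda$ be the corresponding simple $G$-module.
Let $n_\lambda$ be the longest element of the double coset $W_0\lambda W_0$ in the extended affine Weyl group.
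By \cite[Corollary~8.7]{lus-sing},
\begin{equation} \label{eq:satake}
b_{n_\lambda}b_{n_\mu}=\Bigl(\sum_{w \in W_0} v^{2\ell(w)-N}\Bigr)\sum_\nu [V_\lambda \otimes V_\mu : V_\nu]\, b_{n_\nu} \text{.}
\end{equation}
Write $n_\lambda=y_\lambda\omega$ with $y_\lambda \in W$ and $\ell(\omega)=0$.
Then $y_\lambda \in \cc$ and $d(y_\lambda)=w_0$.
Let $K(G_{\rm ad})$ be the representation ring of the adjoint group.
By \eqref{eq:satake} we obtain a ring homomorphism
\begin{equation} \label{eq:sigma}
\sigma : K(G_{\rm ad}) \longrightarrow t_{w_0}J(W)t_{w_0} \text{,} \qquad \text{with} \quad \sigma(V_\lambda \otimes V_\lambda^*)=t_{y_\lambda}t_{y_\lambda^{-1}}
\end{equation}
for every dominant weight $\lambda$ of $G$.

\section{Folded galleries} \label{galleries}

In this section we prove Theorem~\ref{embedding}.
Let $W$ be generated by the reflections in the faces of a compact polytope $C$ in hyperbolic space of dimension at least $2$.
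We identify $w \in W$ with the chamber $wC$, and write $\Inv(w)$ for the set of walls separating it from $C$.

Given a product $u_1u_2\dotsm u_n$, the \defnemph{walls of the $i$th factor} are the elements of $u_1\dotsm u_{i-1}\Inv(u_i)$.
The \defnemph{back} of such a wall is the side containing $u_1 \dotsm u_{i-1}$, and the other side is its \defnemph{front}.
The product is reduced if and only if the walls of all the factors are distinct.
Write $L \prec M$ if the walls $L$ and $M$ are disjoint and the front of $M$ lies in the front of $L$.
In a reduced product, if $L$ belongs to an earlier factor than $M$ and $L \cap M=\emptyset$, then $L \prec M$.

\begin{defn}
A factorization $u_1\dotsm u_n$ with all $u_i \neq 1$ is \defnemph{straight} if it is reduced and any two walls of distinct non-adjacent factors are disjoint.
\end{defn}

Straightness is preserved by inverting the product and by merging adjacent factors.
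It is also a local condition.

\begin{lem} \label{localglobal}
A factorization with at least four factors is straight if every four consecutive factors are straight.
\end{lem}

\begin{proof}
We have $L \prec M$ whenever $M$ belongs to a factor two or three places after that of $L$.
By transitivity, this holds whenever the factors are at least two places apart.
In particular these walls are distinct.
The walls of adjacent factors are distinct by hypothesis.
\end{proof}

The next lemma says that multiplication along a straight factorization can be computed locally.
Write $u_{i,j}=u_i \dotsm u_j$, which is $1$ if $i>j$.

\begin{lem} \label{locality}
Let $u_1\dotsm u_n$ be straight, and let $1 \leq k \leq n$.
For $1 \leq i \leq k$ set
\begin{equation*}
\Xi_i=T_{u_{i+1,\min(i+2,n)}^{-1}}\,(T_{u_i^{-1}}T_{u_i}-1)\,T_{u_{i+1,\min(i+2,k)}}=\sum_w \xi_{i,w}T_w \text{.}
\end{equation*}
Then
\begin{equation*}
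T_{u_{1,n}^{-1}}T_{u_{1,k}}=T_{u_{k+1,n}^{-1}}+\sum_{i=1}^k\sum_w \xi_{i,w}\,T_{u_{i+3,n}^{-1}\,w\,u_{i+3,k}} \text{,}
\end{equation*}
and the product $u_{i+3,n}^{-1} \cdot w \cdot u_{i+3,k}$ is reduced whenever $\xi_{i,w} \neq 0$.
\end{lem}

\begin{proof}
We first recall how to expand a product $T_yT_z$.
Choose a reduced word for $z$, crossing the walls $M_1,M_2,\dotsc$ with reflections $r_1,r_2,\dotsc$.
Start with the chamber $h=y^{-1}$ and multiply by one letter at a time.
If $h$ is behind $M_j$, the $j$th step increases length and $h$ is unchanged.
If $h$ is in front of $M_j$, we get two terms.
In one of them $h$ is unchanged.
In the other, called a \defnemph{fold}, $h$ is replaced by $r_jh$ and the coefficient is multiplied by $v-v^{-1}$.
Each sequence of choices contributes a multiple of $T_{h^{-1}z}$, where $h$ is the final chamber.
There is no cancellation.

Now let $z=u_1\dotsm u_m$ be straight, and choose the reduced word compatibly with the factors.
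We claim that after a fold in the first factor, every step beyond the third factor increases length.
Consider
\begin{equation*}
\beta(h)=|\Inv(h) \cap \Inv(z)|=\tfrac{1}{2}\bigl(\ell(h)+\ell(z)-\ell(h^{-1}z)\bigr) \text{.}
\end{equation*}
A fold reflects $h$ from the side of a wall containing $z$ to the side containing $1$.
So it decreases $\ell(h)$ and increases $\ell(h^{-1}z)$, and thus decreases $\beta(h)$.
Just after a fold in the first factor, $h$ is behind a wall of that factor.
It is then behind all walls of the third and later factors, so $\beta(h) \leq \ell(u_1u_2)$.
If $h$ were later in front of a wall of the $j$th factor with $j \geq 4$, it would also be in front of all walls of the first two factors.
This would give $\beta(h)>\ell(u_1u_2)$, which proves the claim.

By telescoping,
\begin{equation*}
T_{u_{1,n}^{-1}}T_{u_{1,k}}=T_{u_{k+1,n}^{-1}}+\sum_{i=1}^k T_{u_{i+1,n}^{-1}}(T_{u_i^{-1}}T_{u_i}-1)T_{u_{i+1,k}} \text{.}
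\end{equation*}
If $y' \cdot u_i^{-1}$ is reduced, then $T_{y'}(T_{u_i^{-1}}T_{u_i}-1)T_{u_{i+1,k}}$ is the part of $T_{y'u_i^{-1}}T_{u_{i,k}}$ with a fold in the factor $u_i$.
By the claim, right multiplication by $u_{i+3,k}$ is length-additive on each term of $\Xi_i$.
Applying the anti-automorphism $T_w \mapsto T_{w^{-1}}$ and the claim again, left multiplication by $u_{i+3,n}^{-1}$ is length-additive on each term of $\Xi_iT_{u_{i+3,k}}$.
\end{proof}

We now construct long straight words which avoid $\cc$.
They run along a wall without crossing it.
Fix $s \in S$, and let $H$ be its wall.

\begin{lem} \label{neck}
There is a hyperbolic element $g \in W$ with axis in $H$ such that, writing $\WW_i=g^i\Inv(g)$ for $i \in \ZZ$,
\begin{enumerate}[label={\rm (\roman*)}]
\item \label{neck:reduced} $g$ commutes with $s$, preserves both sides of $H$, and has $\ell(g^k)=|k|\ell(g)$ for all $k$;
\item \label{neck:separated} if $j \geq i+2$, no wall other than $H$ meets both a wall in $\WW_i$ and a wall in $\WW_j$;
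\item \label{neck:shallow} $g^k \notin \cc$ for all $k \in \ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $H$ acts cocompactly on $H$, so the axes of its hyperbolic elements are dense among the geodesics in $H$.
Choose such an element $g_0$ whose axis $A$ passes through a point $o$ in the relative interior of $C \cap H$.
Then $H$ is the only wall containing $A$.
After squaring, we may assume that $g_0$ preserves both sides of $H$.
Now $\Inv(g_0^k)$ is the set of walls separating $o$ from $g_0^ko$, so \ref{neck:reduced} holds for all positive powers of $g_0$.

Suppose that for arbitrarily large $j-i$, some wall $M \neq H$ meets both a wall in $g_0^i\Inv(g_0)$ and a wall in $g_0^j\Inv(g_0)$.
After translating we may assume $i \to -\infty$ and $j \to \infty$.
The walls in $\Inv(g_0)$ cross $A$ transversally, so these two sets of walls shrink to the two endpoints of $A$.
The walls $M$ therefore contain geodesic segments converging to $A$.
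Since the set of walls is locally finite, one of them contains $A$, which is a contradiction.
So \ref{neck:separated} holds when $g$ is a large power of $g_0$.

Finally, $sg^k=g^ks$ is longer than $g^k$.
Thus $sg^k \leq_L g^k$, and these two elements have different right descent sets.
By P4 and P9 we have $a(g^k)<a(sg^k) \leq N$.
\end{proof}

Note that $g^{-1}$ has the same properties.
Also \ref{neck:separated} implies that the walls in $\WW_i$ are disjoint from those in $\WW_j$ for $j \geq i+2$, as none of them is $H$.

\begin{lem} \label{extend}
Suppose $q=g^3 \cdot q'$ is reduced, $q' \neq 1$ and $sq>q$.
Then $g \dotsm g \cdot g^3 \cdot q'$ is straight, for any number of initial factors $g$.
\end{lem}

\begin{proof}
Translate so that the walls of the initial factors are the $\WW_i$ with $i<0$.
It is enough to show that $L \in \WW_i$ with $i<0$ is disjoint from each wall $M$ of the factor $q'$.
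Choose $L' \in \WW_2$.
Then $L$ lies behind $L'$, while $M$ has a point in front of $L'$.
If $M$ met $L$ then it would also meet $L'$, so $M=H$.
But $H \notin \Inv(q)$.
\end{proof}

\begin{lem} \label{duflo}
There are distinguished involutions $d,d' \in \cc$ with straight factorizations
\begin{equation*}
d=g \cdot g \cdot g \cdot e \cdot g^{-1} \cdot g^{-1} \cdot g^{-1} \text{,} \qquad d'=g^{-1} \cdot g^{-1} \cdot g^{-1} \cdot e' \cdot g \cdot g \cdot g \text{.}
\end{equation*}
\end{lem}

\begin{proof}
It is enough to construct $d$.
Fix $z \in \cc$, and consider two open subsets of the sphere at infinity.
The first consists of the points strictly in front of all walls in $\Inv(g^3)$ and strictly on the same side of $H$ as $C$.
It is non-empty, since the attracting fixed point of $g$ lies in its closure.
The second consists of the points strictly behind all walls in $\Inv(z)$.
It contains the endpoint of any ray from an interior point of $zC$ through an interior point of $C$.

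Choose a hyperbolic element $h \in W$ whose attracting and repelling fixed points lie in the first and second set respectively.
For large $k$, the product $q=h^k \cdot z$ is reduced, $g^3$ is a prefix of $q$, and $sq>q$.
By \ref{J:ideal} we have $q \in \cc$.

By Lemma~\ref{extend}, the factorization $x=g \dotsm g \cdot q$ with eight factors $g$ is straight.
Let $d=d(x)$, so that $sd>d$ by \ref{J:duflo}.
Apply Lemma~\ref{locality} to $T_xT_{x^{-1}}$, with $u_1=q^{-1}$.
For $i>1$ the element $\Xi_i$ is a difference of two products of the form $T_{g^j}T_{g^{-j}}$, so $\lead(\Xi_i)=0$ by \ref{J:top} and Lemma~\ref{neck}\ref{neck:shallow}.
Since $t_d$ occurs in $t_xt_{x^{-1}}$, we obtain a reduced product $d=g^6 \cdot w \cdot g^{-6}$.

Set $e=g^3wg^{-3}$.
Lemma~\ref{extend} with $q'=wg^{-6}$ shows that the walls of each of the first three factors of $d$ are disjoint from those of all non-adjacent factors.
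The same holds for the last three factors because $d=d^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
Call $e$ and $e'$ \defnemph{cores}; both are involutions.
For $j \geq 1$ let
\begin{equation*}
x_j=g^3\,e\,g^{-3}\,e'\,g^3\,e\,g^{-3}\dotsm \text{,} \qquad x_j'=g^{-3}\,e'\,g^3\,e\,g^{-3}\,e'\,g^3\dotsm \text{,}
\end{equation*}
where each word has $j$ cores and ends with the next power of $g$.
We regard each $g^{\pm 3}$ as three factors.
Any four consecutive factors occur in $d$ or $d'$, so these factorizations are straight by Lemma~\ref{localglobal}.
Hence $x_j,x_j' \in \cc$.
They are all distinct, by their lengths and because no element has both $g^3$ and $g^{-3}$ as a prefix.
We have $x_1=d$ and $x_1'=d'$, while $x_j^{-1}$ is $x_j$ for odd $j$ and $x_j'$ for even $j$.

Suppose $j$ is even.
We compute $t_{x_j}t_{x_2'}$ by Lemma~\ref{locality}, where $u_1 \dotsm u_n=x_j'$ and $k=11$.
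The cores of $x_2'$ are $u_4$ and $u_8$.
If $i \in \{1,5,9,10,11\}$ then $u_{i,\min(i+2,k)}$ is a power of $g$ with no core, and $\lead(\Xi_i)=0$ as before.

The elements $\Xi_2,\Xi_3,\Xi_4$ are the same as those in the computation of $t_{d'}t_{d'}=t_{d'}$, where their total contribution is $t_{d'}$.
In the present product their terms are extended further on the left and right.
Writing $x_j'=d'y$ and $x_2'=d'y'$, their total contribution is $t_{y^{-1}d'y'}=t_{x_{j+1}}$.
Similarly $\Xi_6,\Xi_7,\Xi_8$ are the three elements which contribute to $t_dt_d=t_d$.
Writing $x_j'=g^{-3}e'dy''$, their total contribution is $t_{(y'')^{-1}d}=t_{x_{j-1}}$.

The same argument applies for odd $j$, so
\begin{equation} \label{eq:fusion}
t_{x_j}t_{x_2'}=t_{x_{j+1}}+t_{x_{j-1}} \quad (j \text{ even}) \text{,} \qquad t_{x_j}t_{x_2}=t_{x_{j+1}}+t_{x_{j-1}} \quad (j \geq 3 \text{ odd}) \text{,}
\end{equation}
and likewise with primed and unprimed elements exchanged.
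Taking $k=7$ instead gives $t_{x_2}t_{d'}=t_{x_2}$ and $t_{x_2'}t_d=t_{x_2'}$.
Thus $d(x_2)=d$ and $d(x_2^{-1})=d'$.

Let $s_1,s_2$ generate $D_\infty$.
The ring $J(D_\infty)$ is the path algebra with vertex idempotents $t_{s_1},t_{s_2}$ and arrows $t_{s_1s_2},t_{s_2s_1}$, and its basis is determined by the recursion \eqref{eq:fusion}.
So mapping these four generators to $t_d,t_{d'},t_{x_2},t_{x_2'}$ gives the required homomorphism.
\end{proof}

\section{Dimensions and denominators} \label{dimensions}

In this section $W$ is arbitrary, and we work in $\HH_F$ unless stated otherwise.
Set $f=\varpi^N$, which has degree $2N$.
We also write $f$ for the endomorphism $1 \otimes f \otimes 1$ of a product $BB'$.

Let $z_1,\dotsc,z_n \in \cc$ and $Y=B_{z_1}\dotsm B_{z_n}$.
By \ref{J:ideal} and \ref{J:top}, $Y$ is a direct sum of objects $B_z(j)$ with $z \in \cc$ and $|j| \leq (n-1)N$.
We call a morphism $B_z \to Y$ or $Y \to B_z$ \defnemph{extremal} if it has degree $-(n-1)N$.
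By \eqref{eq:positive}, non-zero extremal morphisms are split, and in either direction they form a space whose dimension is the coefficient of $t_z$ in $t_{z_1}\dotsm t_{z_n}$.
For any grouping of the factors, this space is spanned by composites of extremal morphisms.

The summands with $j=(n-1)N$ form a canonical subobject, which we call the \defnemph{bottom} of $Y$.
It is the sum of the images of the extremal morphisms into $Y$.
It is preserved by endomorphisms of degree $0$, and it contains the image of every endomorphism of degree $-2(n-1)N$.

We need the following case of the relative hard Lefschetz theorem, which holds for both kinds of Cartan matrix \cite[Theorem~1.2 and \S 2.1]{ew-rhl}.

\begin{thm}[Elias--Williamson] \label{rhl}
Let $x,y,z \in \cc$.
The pairing $(\pi,\iota) \mapsto \pi f\iota$ between extremal morphisms $\pi : B_xB_y \to B_z$ and $\iota : B_z \to B_xB_y$ is perfect.
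\end{thm}

For each distinguished involution $d \in \cc$, fix non-zero morphisms $\eta_d : \one \to B_d$ and $\epsilon_d : B_d \to \one$ of degree $N$.
Let $x \in \cc$ and $d=d(x)$.
By \ref{J:duflo} and \ref{J:degree}, the morphisms $\coev_x : \one \to B_xB_x^*$ and $\ev_x : B_xB_x^* \to \one$ factor uniquely as
\begin{equation} \label{eq:factor}
\coev_x=\iota_x\eta_d \text{,} \qquad \ev_x=\epsilon_d\pi_x \text{,}
\end{equation}
with $\iota_x : B_d \to B_xB_x^*$ and $\pi_x : B_xB_x^* \to B_d$ extremal.

\begin{defn}
For $x \in \cc$, define $\kappa_x \in F$ by $\pi_xf\iota_x=\kappa_x\id$.
It is non-zero by Theorem~\ref{rhl}.
The \defnemph{dimension} of $x$ is $\dim(x)=\kappa_x/\kappa_{d(x^{-1})}$.
\end{defn}

Let $d'=d(x^{-1})$.
Rotating one leg of $\iota_x$, $\pi_x$, $\iota_{x^{-1}}$ and $\pi_{x^{-1}}$ gives extremal morphisms
\begin{align*}
m^l_x &: B_dB_x \to B_x \text{,} & \Delta^l_x &: B_x \to B_dB_x \text{,} \\
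m^r_x &: B_xB_{d'} \to B_x \text{,} & \Delta^r_x &: B_x \to B_xB_{d'} \text{.}
\end{align*}
Each spans its space of extremal morphisms.
By \eqref{eq:factor}, each becomes the identity when the distinguished strand is capped off by $\eta$ or $\epsilon$, and this property characterizes it.

\begin{lem} \label{rung}
Suppose $x,y \in \cc$ and $d(x^{-1})=d(y)=d$.
Let $U=(m^r_x \otimes 1)(1 \otimes \Delta^l_y) \in \End^{-2N}(B_xB_y)$.
Then
\begin{enumerate}[label={\rm (\roman*)}]
\item \label{rung:scalar} $m^r_xf\Delta^r_x=\kappa_d\id$ and $m^l_yf\Delta^l_y=\kappa_d\id$;
\item \label{rung:idem} $\kappa_d^{-1}Uf$ is an idempotent whose image is the bottom of $B_xB_y$;
\item \label{rung:dim} $\dim(x)\dim(y)=\sum_z \gamma_{xy}^z\dim(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_x$ and $c_y'$ be the scalars $m^r_xf\Delta^r_x$ and $m^l_yf\Delta^l_y$, which are non-zero by Theorem~\ref{rhl}.
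Capping the middle strand by $\epsilon_d$ maps extremal morphisms $B_z \to B_xB_dB_y$ to extremal morphisms $B_z \to B_xB_y$.
This map is surjective, and so it is bijective because $t_xt_dt_y=t_xt_y$.
Using this and the dual statement, we see that for extremal $\iota : B_z \to B_xB_y$ and $\pi : B_xB_y \to B_z$ we have
\begin{equation} \label{eq:balanced}
(\Delta^r_x \otimes 1)\iota=(1 \otimes \Delta^l_y)\iota \text{,} \qquad \pi(m^r_x \otimes 1)=\pi(1 \otimes m^l_y) \text{.}
\end{equation}
The first identity gives $Uf\iota=c_x\iota$.
As $U$ has degree $-2N$, it follows that $c_x^{-1}Uf$ is an idempotent whose image is the bottom.
So $Uf=c_x\sum_k \iota_kr_k$, where the $\iota_k : B_{z_k} \to B_xB_y$ are extremal, $r_k\iota_k=\id$, and each $z$ occurs $\gamma_{xy}^z$ times among the $z_k$.

Let $\Pi=\pi_x(1 \otimes \ev_y \otimes 1) : B_xB_yB_y^*B_x^* \to B_{d(x)}$.
We evaluate
\begin{equation*}
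\Theta=\Pi \circ (Uf \otimes f \otimes 1) \circ \coev_{B_xB_y} \in \Hom^N(\one,B_{d(x)})
\end{equation*}
in two ways.
Closing the inner loop turns $\Delta^l_y$ into $\pi_yf\coev_y=\kappa_y\eta_d$.
Since $m^r_x(1 \otimes \eta_d)=\id$, we get $\Theta=\kappa_x\kappa_y\eta_{d(x)}$.
On the other hand $\Pi(\iota_k \otimes 1)=\pi_{z_k}(1 \otimes \iota_k^*)$, because both sides are extremal and they agree after composing with $\epsilon_{d(x)}$.
Sliding $\iota_k^*$ around the coevaluation gives $\Theta=c_x\sum_k \kappa_{z_k}\eta_{d(x)}$.
Thus
\begin{equation*}
\kappa_x\kappa_y=c_x\sum_z \gamma_{xy}^z\kappa_z \text{.}
\end{equation*}
The case $y=d$ shows that $c_x=\kappa_d$.
This proves \ref{rung:idem}, and also \ref{rung:dim} since $d(z^{-1})=d(y^{-1})$ whenever $\gamma_{xy}^z \neq 0$.

Finally, compose the morphisms in \eqref{eq:balanced}, inserting $f$ in both gaps of $B_xB_dB_y$.
We obtain $c_x\,\pi f\iota=c_y'\,\pi f\iota$.
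Taking $x=d$ and $z=y$ and applying Theorem~\ref{rhl} gives $c_y'=\kappa_d$.
\end{proof}

\begin{prop} \label{denominators}
Suppose Soergel's conjecture holds at $\pp$, and choose the $\eta_d$ and $\epsilon_d$ to be generators over $\OO$.
Then $\kappa_x \in \OO$ and $\dim(x)^{-1} \in \OO$ for all $x \in \cc$.
\end{prop}

\begin{proof}
Every $B_w$ is defined over $\OO$, and products of these objects decompose over $\OO$ as they do over $F$.
So the factorizations \eqref{eq:factor} hold over $\OO$.
Hence $\kappa_x$ lies in $\OO$, and the endomorphism $U$ of $B_xB_x^*$ is defined over $\OO$.

Let $d=d(x)$.
The morphisms $\coev_x$ and $\ev_x$ are non-zero modulo $\pp$.
So $\iota_x$ and $\pi_x$ generate the corresponding rank one $\OO$-modules of extremal morphisms, and $\iota_x$ has a retraction $r$ over $\OO$, of degree $N$.
Now $rU : B_xB_x^* \to B_d$ is extremal, so $rU=a\pi_x$ for some $a \in \OO$.
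By Lemma~\ref{rung}\ref{rung:idem},
\begin{equation*}
\kappa_{d(x^{-1})}\id=rUf\iota_x=a\,\pi_xf\iota_x=a\kappa_x\id \text{.}
\end{equation*}
Thus $\dim(x)^{-1}=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure}]
Suppose Soergel's conjecture holds at $\pp$.
It then holds for every parabolic subgroup, so we may assume that $W$ is minimal infinite.
There are a simply connected simple group $G$, a distinguished involution $d \in \cc$, elements $y_\lambda \in \cc$, and a ring homomorphism $\sigma : K(G_{\rm ad}) \to t_dJ(W)t_d$ with $\sigma(V_\lambda \otimes V_\lambda^*)=t_{y_\lambda}t_{y_\lambda^{-1}}$ for all dominant $\lambda$.
In the affine case this is \eqref{eq:sigma}.
In the hyperbolic case we compose \eqref{eq:sigma} for $D_\infty$ with the homomorphism from Theorem~\ref{embedding}.

By Lemma~\ref{rung}\ref{rung:dim}, $\dim \circ\, \sigma$ is a ring homomorphism $K(G_{\rm ad}) \to F$.
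It is given by evaluating characters at some element $\theta$ of a maximal torus of $G_{\rm ad}(\overline{F})$.
By Proposition~\ref{denominators} its image is a subring of $F$ contained in $\kappa_d^{-1}\OO$, so it lies in $\OO$.
Since $\ZZ[Q]$ is integral over $K(G_{\rm ad})$, the values $\alpha(\theta)$ of the roots are integral over $\OO$.
They are units, as $-\alpha$ is a root whenever $\alpha$ is.

Let $\rho$ be the half-sum of the positive roots, and let $\lambda=(M-1)\rho$ for some $M \geq 1$.
Weyl's character formula gives
\begin{equation*}
\dim(y_\lambda)\dim(y_\lambda^{-1})=\prod_{\alpha}\bigl(1+\alpha(\theta)+\dotsb+\alpha(\theta)^{M-1}\bigr) \text{,}
\end{equation*}
where $\alpha$ runs over all roots.
Fix a root $\alpha$.
The residue of $\alpha(\theta)$ lies in a finite field, so it has finite order $l$.
For $M=lp$ the corresponding factor has positive valuation, and therefore so does the product.
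This contradicts Proposition~\ref{denominators}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kacmoody}]
The characters of the indecomposable parity sheaves on the flag variety in characteristic $p$ form the $p$-canonical basis \cite[Part~III]{rw}.
If the integral intersection cohomology sheaf of the Schubert variety of $w$ has no $p$-torsion in its stalks and costalks, then its reduction modulo $p$ is an indecomposable parity sheaf with character $b_w$.
By Theorem~\ref{failure} this cannot happen for all $w$.
\end{proof}

\section{Applications to cells} \label{applications}

Let $W$ be infinite, with the geometric Cartan matrix, and fix a minimal infinite parabolic subgroup $W'$.
From now on $N$, $\cc$, $f$ and $\kappa_x$ refer to $W'$, while the order $\leq^{\pp}$ refers to $W$.
We choose the $\eta_d$ and $\epsilon_d$ over $\KK$.

\begin{defn}
An element $x \in \cc$ is \defnemph{$\pp$-integral} if the objects $B_x$, $B_{d(x)}$, $B_{d(x^{-1})}$ and the morphisms $m^l_x$, $m^r_x$, $\Delta^l_x$, $\Delta^r_x$ are defined over $\OO$, and $\kappa_{d(x)}$ and $\kappa_{d(x^{-1})}$ are units.
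\end{defn}

All of these data are defined over $\KK$, so any one element is $\pp$-integral for almost all $\pp$.
We will show that the valuation of $\kappa_x$ is an invariant of two-sided $\pp$-cells on such elements, and that it is unbounded.

We begin with some facts about traces.
For $w \in W$ and $\phi \in R$, let $D_w(\phi)=\tr^r(\id_{B_w} \otimes \phi)$.
This construction is additive and multiplicative in the object, and $D_s(\phi)=\phi-s(\phi)$.
So $D_w$ is the action of $b_w$ on $R$ under the specialization $v \mapsto 1$, $T_y \mapsto (-1)^{\ell(y)}y$.

The realization $V$ has a non-degenerate invariant symmetric form, given by $(\alpha_s,-)=\alpha_s^\vee$ and $(\varpi_s,\varpi_t)=0$.
For the induced form on $R^{2N}$, the adjoint of $D_w$ is $D_{w^{-1}}$.
Set $\mu_d=\epsilon_d\eta_d \in R^{2N}$.
By \eqref{eq:factor}, for $x \in \cc$ we have
\begin{equation} \label{eq:circle}
D_x(R^{2N}) \subseteq F\mu_{d(x)} \text{,} \qquad D_x(f)=\kappa_x\mu_{d(x)} \text{.}
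\end{equation}

\begin{lem} \label{munonzero}
For each distinguished involution $d \in \cc$ we have $(\mu_d,f) \neq 0$.
\end{lem}

\begin{proof}
Specialize $R$ to a polynomial ring in one variable along a dominant regular coweight.
Williamson's local hard Lefschetz theorem \cite[Theorem~1.1]{local} says that the map from the costalk of $B_d$ at the identity to its stalk becomes a direct sum of inclusions of free modules of rank one, generated in degrees $j$ and $-j$ respectively.
By \ref{J:degree} each summand has $j \geq N$, and exactly one has $j=N$.
Its source is generated by $\eta_d$.
For degree reasons $\epsilon_d$ vanishes on the other targets, so it is non-zero on this one.
Thus $\mu_d \neq 0$.

Now $D_d$ is self-adjoint on $R^{2N}$ with image $F\mu_d$, so its kernel is $\mu_d^\perp$.
The result follows because $D_d(f) \neq 0$.
\end{proof}

\begin{prop} \label{invariance}
Let $x,y \in \cc$ be $\pp$-integral, with $d(x)=d(y)$.
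If $y \leq^{\pp} x$ then $\kappa_y/\kappa_x \in \OO$.
\end{prop}

\begin{proof}
For any object $Y$ of the Hecke category of $W$ and any $\phi \in \End^0(Y)$, we claim that
\begin{equation} \label{eq:spherical}
\bigl(\tr^r(\phi \otimes f),f\bigr)=\bigl(\tr^l(f \otimes \phi),f\bigr) \text{.}
\end{equation}
By cyclicity of traces and \eqref{eq:positive}, it is enough to check this over $F$ when $\phi=\id_{B_w}$.
In that case it says $(D_wf,f)=(D_{w^{-1}}f,f)$, which holds by adjointness.
Write $\tau(\phi)$ for the common value in \eqref{eq:spherical}.

Next let $Y=B'B_x$ for some $B'$ in $\HH_\OO$, and let $d'=d(x^{-1})$.
For $\psi \in \End^{2N}(Y)$ set
\begin{equation*}
\overline{\psi}=\kappa_{d'}^{-1}(1 \otimes m^r_x)(\psi \otimes 1)(1 \otimes \Delta^r_x) \in \End^0(Y) \text{.}
\end{equation*}
This is defined over $\OO$ whenever $\psi$ is.
We claim that
\begin{equation} \label{eq:average}
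\tr^r(\overline{\psi} \otimes f)=\tr^r(\psi) \text{.}
\end{equation}
By cyclicity, the left-hand side is $\tr^r(\psi \circ (1 \otimes \zeta))$, where $\zeta$ is the partial trace over $B_{d'}$ of $\kappa_{d'}^{-1}\Delta^r_xm^r_x \otimes f$.
Since $\zeta \in \End^0(B_x)$, it is a scalar.
To find it, take $B'=\one$ and $\psi=\id \otimes f$.
Then $\overline{\psi}=\id$ by Lemma~\ref{rung}\ref{rung:scalar}, and $D_x(f) \neq 0$ by \eqref{eq:circle} and Lemma~\ref{munonzero}.
So $\zeta=1$, as claimed.
The mirror image of \eqref{eq:average} holds by the same argument.

Now suppose $y \leq^{\pp} x$, so that $B_y$ is a summand of a shift of $B'B_xB''$ for some $B',B''$ in $\HH_\OO$.
Let $\phi$ be the corresponding idempotent, and let $\psi \in \End^{2N}(B'B_x)$ be the partial trace of $\phi \otimes f$ over $B''$.
By \eqref{eq:average} we have $\tau(\phi)=\tau(\overline{\psi})$.
Using \eqref{eq:spherical} and the mirror image of \eqref{eq:average}, we remove $B'$ in the same way.
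We obtain $\tau(\id_{B_y})=\tau(\phi')$ for some $\phi' \in \End^0(B_x)=\OO$.
By \eqref{eq:circle} this says that $\kappa_y(\mu_{d(x)},f) \in \OO\kappa_x(\mu_{d(x)},f)$, and Lemma~\ref{munonzero} completes the proof.
\end{proof}

The following observation produces new $\pp$-integral elements from old ones.

\begin{lem} \label{inherit}
Let $x,y,y' \in \cc$ with $d(x)=d(y)$ and $d(x^{-1})=d((y')^{-1})$, and suppose $y$ and $y'$ are $\pp$-integral.
Suppose $B_x$ is defined over $\OO$, and is a summand over $\OO$ of a shift of $B_yB$ and of a shift of $B'B_{y'}$ for some objects $B,B'$.
Then $x$ is $\pp$-integral.
\end{lem}

\begin{proof}
Let $i : B_x \to B'B_{y'}$ and $r : B'B_{y'} \to B_x$ be the inclusion and projection.
The morphism $r(1 \otimes m^r_{y'})(i \otimes 1)$ is extremal, and it becomes the identity when capped off by $\eta$.
So it is equal to $m^r_x$.
The other three morphisms are treated in the same way.
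\end{proof}

\begin{prop} \label{unbounded}
There is a distinguished involution $d \in \cc$ such that, for all but finitely many $\pp$, the valuation of $\kappa_x$ is unbounded on the $\pp$-integral elements $x$ with $d(x)=d$.
\end{prop}

\begin{proof}
Suppose first that $W'$ is affine, and take $d=w_0$.
Assume that $p$ is large and that $w_0$ is $\pp$-integral.
Over an extension of $\OO$, rescaling the simple roots turns the geometric Cartan matrix into the affine Cartan matrix, and this does not change the $\pp$-canonical basis.
So $\pb_{n_\lambda}$ expands in the elements $b_{n_\mu}$ according to the Weyl filtration multiplicities of the indecomposable tilting module of highest weight $\lambda$ (see \cite{jmw} and \cite[\S 4]{jw}).

Let $\lambda=(p^r-1)\rho \in Q$ and $x=n_\lambda$.
The tilting module is then the Steinberg module, so $B_x$ is defined over $\OO$.
Both $b_db_x$ and $b_xb_d$ are multiples of $b_x$, so $x$ is $\pp$-integral by Lemma~\ref{inherit}.
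At $v=1$ we have $b_x=\chi_\lambda b_d$, where $\chi_\lambda \in \ZZ[Q] \subset \ZZ W'$ is the character of $V_\lambda$ \cite[Theorem~6.1]{lus-sing}.
The elements of $Q$ have even length, and they act on $R^{2N}$ by commuting unipotent operators.
So the only eigenvalue of $\chi_\lambda$ is $\dim V_\lambda$.
By \eqref{eq:circle} we get $\kappa_x/\kappa_d=\dim V_\lambda=p^{rN}$.

Now suppose that $W'$ is hyperbolic, and use the notation of \S\ref{galleries}.
Let $x=x_2$ and $X=B_x$, so that $d(x)=d$ and $d(x^{-1})=d'$.
Assume that $p$ is odd, that $x$ and $x^{-1}$ are $\pp$-integral, and that $\kappa_x$ and $\kappa_{x^{-1}}$ are units.
Let $Y_n=XX^*X\dotsm$, with $n$ factors.
For $1 \leq i<n$, define endomorphisms $P_i$ and $E_i$ of $Y_n$ over $\OO$, acting on the $i$th and $(i+1)$th factors, by
\begin{align*}
P_i&=\kappa_{d'}^{-1}Uf \text{,} & E_i&=\kappa_{d'}^{-1}\iota_x\pi_xf & &\text{for $i$ odd,} \\
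P_i&=\kappa_{d}^{-1}Uf \text{,} & E_i&=\kappa_{d}^{-1}\iota_{x^{-1}}\pi_{x^{-1}}f & &\text{for $i$ even.}
\end{align*}
By Lemma~\ref{rung}\ref{rung:idem}, each $P_i$ is the identity on the bottom of $Y_n$.
Moving all the polynomials to the right shows that $P_1 \dotsm P_{n-1}$ factors through an endomorphism of degree $-2(n-1)N$.
So this product is an idempotent, and its image $Z_n$ is an $\OO$-form of the bottom.
The $E_i$ have degree $0$, so they act on $Z_n$.

We claim that they satisfy the two-colored Temperley--Lieb relations there.
Clearly $E_i^2$ is $\dim(x)E_i$ for odd $i$ and $\dim(x^{-1})E_i$ for even $i$, and $E_i$ commutes with $E_j$ when $|i-j|>1$.
It is enough to check the remaining relation on extremal morphisms into three consecutive factors, say $XX^*X$.
Set
\begin{equation*}
u_1=(\iota_x \otimes 1)\Delta^l_x \text{,} \qquad u_2=(1 \otimes \iota_{x^{-1}})\Delta^r_x \text{.}
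\end{equation*}
Since $t_dt_x=t_x=t_xt_{d'}$, the image of $E_i$ on extremal morphisms is spanned by $u_i$ for $i=1,2$.
The morphism $(1 \otimes \pi_{x^{-1}}f)u_1 : X \to XB_{d'}$ is a multiple of $\Delta^r_x$.
Capping it off by $\epsilon_{d'}$ shows that the multiple is $m^l_xf\Delta^l_x=\kappa_d$.
So $E_2u_1=u_2$, and similarly $E_1u_2=u_1$.
This gives $E_1E_2E_1=E_1$ and $E_2E_1E_2=E_2$, which proves the claim.

Let $[j]$ denote the two-colored quantum numbers for the parameters $\dim(x)$ and $\dim(x^{-1})$, with the color chosen so that $[2]=\dim(x)$.
(The loop values in \cite{hazi} have the opposite sign, which only changes the signs of the quantum numbers.)
By \eqref{eq:fusion} and Lemma~\ref{rung}\ref{rung:dim} we have $\dim(x_j)=[j]$.
In particular $[j] \neq 0$ for all $j \geq 1$, so the Temperley--Lieb algebra is semisimple over $F$.

Let $S(n,j)$ be its standard module with $j$ through strands, and let $M_j$ be the module of extremal morphisms $B_{x_{j+1}} \to Y_n$.
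By \eqref{eq:fusion}, the rank of $E_1E_3 \dotsm E_{2k-1}$ on $M_j$ is $\dim S(n-2k,j)$, for all $0 \leq k \leq n/2$.
This is also its rank on $S(n,j)$.
By triangularity these ranks determine a semisimple module, so $M_j \cong S(n,j)$.
Hence the Jones--Wenzl projector over $F$ projects $Z_n$ onto a shift of $B_{x_{n+1}}$.

Finally, write $\dim(x)\dim(x^{-1})=(q+q^{-1})^2$, where $q$ is a unit in a finite extension of $\OO$.
Let $l$ be the order of the residue of $q^2$.
By \cite[\S 3]{hazi}, $[j]$ is a unit times $\prod_{1<k \mid j}\Phi_k(q^2)$, where $\Phi_k$ is the $k$th cyclotomic polynomial.
The factor $\Phi_k(q^2)$ is a non-unit precisely when $k=lp^i$ for some $i \geq 0$.

Take $n+1=lp^r$.
By \cite[Theorem~3.9]{hazi}, the quantum binomial coefficients with top entry $n$ only involve the factors with $k \leq n$ and $k \nmid n+1$, so they are units.
By \cite[Theorem~A]{hazi}, the Jones--Wenzl projector on $n$ strands exists over $\OO$.
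Thus $B_{x_{n+1}}$ is defined over $\OO$ and is a summand of a shift of $Y_n$, so $x_{n+1}$ is $\pp$-integral by Lemma~\ref{inherit}.
The scalar $\kappa_{x_{n+1}}$ is a unit times $[lp^r]$, which has valuation at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cells}]
For all but finitely many $\pp$, Proposition~\ref{unbounded} gives infinitely many $\pp$-integral elements $x$ with the same $d(x)$ for which the valuations of the $\kappa_x$ are distinct.
By Proposition~\ref{invariance}, no two of them lie in the same two-sided $\pp$-cell of $W$.
\end{proof}

\begin{rem}
We expect Theorem~\ref{cells} to hold at every prime, but we have not proved this.
Our argument needs the few objects and morphisms which generate the Temperley--Lieb action to be defined over $\OO$.
The proof of Theorem~\ref{failure} avoids this issue, because there it follows from the assumption that Soergel's conjecture holds.
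\end{rem}

\begin{rem}
Theorem~\ref{failure} does not extend to all realizations in positive characteristic.
For a universal Coxeter group whose off-diagonal Cartan entries are algebraically independent over $\mathbb{F}_p$, every two-colored Jones--Wenzl projector exists and Soergel's conjecture holds \cite{el}.
It would be interesting to know whether the theorem holds for every realization over a finite field.
The only ingredient in \S\ref{dimensions} which uses the positivity of the Cartan matrix, beyond Soergel's conjecture itself, is Theorem~\ref{rhl}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ahr} P.~N. Achar, W.~Hardesty and S.~Riche, Conjectures on tilting modules and antispherical $p$-cells, arXiv:1812.09960.

\bibitem{bg} M.~V. Belolipetsky and P.~E. Gunnells, Cells in Coxeter groups I, arXiv:1012.0489.

\bibitem{ch} X.~Chen and H.~Hu, Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank, arXiv:2503.06432.

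\bibitem{davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups} (Princeton University Press, 2008).

\bibitem{elias} B.~Elias, The two-color Soergel calculus, \emph{Compos. Math.} \textbf{152} (2016), 327--398.

\bibitem{el} B.~Elias and N.~Libedinsky, Indecomposable Soergel bimodules for universal Coxeter groups, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 3883--3910.

\bibitem{ew-hodge} B.~Elias and G.~Williamson, The Hodge theory of Soergel bimodules, \emph{Ann. of Math.} \textbf{180} (2014), 1089--1136.

\bibitem{ew-calc} B.~Elias and G.~Williamson, Soergel calculus, \emph{Represent. Theory} \textbf{20} (2016), 295--374.

\bibitem{ew-rhl} B.~Elias and G.~Williamson, Relative hard Lefschetz for Soergel bimodules, \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 2549--2581.

\bibitem{gao} J.~Gao, The lowest two-sided cell of weighted Coxeter groups of rank 3, arXiv:1901.00161.

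\bibitem{hazi} A.~Hazi, Existence and rotatability of the two-colored Jones--Wenzl projector, arXiv:2302.14476.

\bibitem{hw} T.~Heidersdorf and H.~Wenzl, Generalized negligible morphisms and their tensor ideals, \emph{Selecta Math.} \textbf{28} (2022).

\bibitem{hx} J.~Hu and S.~Xue, The optimal bound of Lusztig's $a$-functions for Coxeter groups of finite rank, arXiv:2612.49527.

\bibitem{jensen} L.~T. Jensen, The ABC of $p$-cells, arXiv:1901.02323.

\bibitem{jw} L.~T. Jensen and G.~Williamson, The $p$-canonical basis for Hecke algebras, arXiv:1510.01556.

\bibitem{jmw} D.~Juteau, C.~Mautner and G.~Williamson, Parity sheaves and tilting modules, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49} (2016), 257--275.

\bibitem{lus-sing} G.~Lusztig, Singularities, character formulas, and a $q$-analog of weight multiplicities, \emph{Ast\'erisque} \textbf{101--102} (1983), 208--229.

\bibitem{lus-book} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, revised version, arXiv:math/0208154v2.

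\bibitem{nech} L.~Nechitailo, Explicit $H_3$ relation in the diagrammatic Hecke category, arXiv:2609.34053.

\bibitem{rw} S.~Riche and G.~Williamson, Tilting modules and the $p$-canonical basis, \emph{Ast\'erisque} \textbf{397} (2018).

\bibitem{local} G.~Williamson, Local Hodge theory of Soergel bimodules, \emph{Acta Math.} \textbf{217} (2016), 341--404.

\bibitem{explosion} G.~Williamson, Schubert calculus and torsion explosion, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 1023--1046.

\bibitem{xie} X.~Xie, The lowest two-sided cell of a Coxeter group with complete graph, \emph{J. Algebra} \textbf{489} (2017), 38--58.

\end{thebibliography}

\end{document}
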